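\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\Sph{{\mathbf S}}
\def\HH{{\mathcal H}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Cyclic branched covers of knots\\ without the classification of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boileau, Franchi, Mecchia, Paoluzzi and Zimmermann proved that a finite group
acting on a closed $3$-manifold other than $\Sph^3$ has at most fifteen
conjugacy classes of hyperelliptic subgroups, and deduced that at most fifteen
knots share a given hyperbolic cyclic branched cover. Their argument depends on
the classification of finite simple groups. We give a short proof, with the
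same constants, whose deepest group-theoretical ingredient is Burnside's normal
$p$-complement theorem.
\end{abstract}

\section{Introduction}

Different knots in $\Sph^3$ can have the same cyclic branched cover. If the
cover is hyperbolic and its order $n$ is prescribed, the number of such knots is
at most two for $n>2$, by work of Zimmermann \cite{Z}, and at most nine for
$n=2$, by work of Reni \cite{Re}. Kawauchi showed that nine is attained
\cite{Ka}. Covers of different orders were compared by Reni and Zimmermann
\cite{RZ}, and Mecchia conjectured that there is a bound independent of the
orders \cite{Mec2}. Such a bound was found by Boileau, Franchi, Mecchia,
Paoluzzi and Zimmermann.

\begin{Theorem}[\cite{BFMPZ}]\label{th:hyperbolic}
Up to equivalence, at most fifteen knots in $\Sph^3$ have a given closed
hyperbolic $3$-manifold among their cyclic branched covers.
\end{Theorem}

Our conventions are those of \cite{BFMPZ}. Unless stated otherwise,
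$3$-manifolds are closed, connected and oriented, and group actions are smooth
and faithful. Group actions, covering projections and equivalences of knots
preserve orientations. The deck group of a cyclic cover of $\Sph^3$ branched
along a knot is called \emph{hyperelliptic}. Theorem~\ref{th:hyperbolic} is
obtained by applying the main result of \cite{BFMPZ} to an isometry group.

\begin{Theorem}[\cite{BFMPZ}]\label{th:main}
Let a finite group $G$ act on a $3$-manifold $M\not\cong\Sph^3$. The
hyperelliptic subgroups of $G$ whose order is not a power of two form at most
six conjugacy classes, and those whose order is a power of two form at most
nine. In particular, there are at most fifteen classes in all.
\end{Theorem}

The original proof of the bound six determines the structure of a non-solvable
group generated by hyperelliptic subgroups, runs through the finite simple
groups, and uses the description in \cite{Mec2} of the groups containing an
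involution with connected fixed-point set. Its authors suggested that the
classification of finite simple groups might be intrinsic to the problem, and
the recent account \cite{P} still records this dependence.

We prove Theorem~\ref{th:main} by counting elements of $G$ instead. The
argument does not distinguish between solvable and non-solvable groups, and
simple groups play no part in it. The bound nine, which is quoted in
\cite{BFMPZ} from Reni \cite{Re} and Mecchia \cite{Mec1}, is also given a short
proof here, so that no result of these papers is assumed. Theorem~\ref{th:main}
is the only point at which the classification enters the results of
\cite{BFMPZ} on irreducible manifolds; we do not repeat their reduction to it.

\medskip

Several ingredients have earlier sources. The local facts of
Section~\ref{sec:rotations} are known (see \cite{BFMPZ,BoPa}). The idea of
turning them into axioms on a finite group comes from \cite{BFMPZ}, where
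Burnside's theorem is used for the solvable case. Adding up the sizes of the
unions of conjugates of self-centralising subgroups is a classical device,
familiar from characterisations of $PSL_2(q)$ such as \cite{BSW}, and so is
sorting elements by their $p$-parts. The quotient orbifolds by $2$-groups were
studied in this context by Mecchia and Reni \cite{MR}, and the Kuratowski
graph, with its nine edges, is a known model for nine knots with a common
double cover (see \cite{Sa}). Our contribution is the count of
Section~\ref{sec:algebra}, which replaces all the global group theory of
\cite{BFMPZ}.

\medskip

Section~\ref{sec:sketch} outlines the argument and lists the standard results
that it uses. Section~\ref{sec:rotations} describes the centraliser of a
hyperelliptic subgroup. Section~\ref{sec:algebra} contains the count and
involves no topology. Theorems~\ref{th:main} and~\ref{th:hyperbolic} are proved
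in Sections~\ref{sec:proof} and~\ref{sec:knots}.

\section{Sketch of the proof of Theorem~\ref{th:main}}\label{sec:sketch}

\begin{definition}
A non-trivial finite cyclic group $H$ acting on a $3$-manifold $M$ is
\emph{hyperelliptic} if all its non-trivial elements have the same fixed-point
set, this set is a circle, and $M/H\cong\Sph^3$. The circle is the \emph{axis}
of $H$, and a generator of $H$ is a \emph{hyperelliptic rotation}.
\end{definition}

Suppose that the order of $H$ is not a power of two. We shall see that its
centraliser $T$ is abelian and contains at most three such subgroups. In the
model case, $T$ has index two in its normaliser and meets its other conjugates
trivially. The non-trivial elements of the conjugates of $T$ then make up a
proportion $\frac12(1-1/|T|)\ge\frac13$ of $G$. There is room in $G$ for only
two disjoint sets of this kind, whence the bound $2\cdot3=6$.

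In general the centralisers may overlap, and the index may be four. We
therefore choose an odd prime $p$ dividing $|H|$ and use a different set: the
elements of $G$ whose $p$-part has a centraliser with a normal $p$-complement.
Burnside's theorem shows that this set is large, and the Frattini argument
shows that non-conjugate centralisers $T$ give disjoint sets.

Hyperelliptic subgroups whose order is a power of two are conjugate into a
Sylow $2$-subgroup $S$. Their classes are counted by edges of the singular
graph of $M/S$. This graph is trivalent and has first Betti number at most
four, so it has at most nine edges.

\medskip

Besides basic facts on orbifolds and finite groups, we use the following.

\begin{itemize}
\item \emph{Geometrisation of actions} \cite[Theorems E and H]{DL}. A smooth
action of a finite group on $\Sph^3$, or on a closed hyperbolic $3$-manifold,
is smoothly conjugate to an isometric action.

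\item \emph{Smith theory} \cite{Go}, \cite[Chapter III]{Br}. A cyclic cover of
$\Sph^3$ branched along a knot, of order a power of two, is a $\ZZ/2$-homology
sphere. On a $\ZZ/2$-homology $3$-sphere, the fixed-point set of an
orientation-preserving involution is empty or a circle, and
$\ZZ/2\oplus\ZZ/2$ cannot act freely.

\item \emph{Burnside's theorems} \cite[Theorems 7.1.1 and 7.4.3]{G}. Let $P$ be
an abelian Sylow $p$-subgroup of a finite group $F$. Elements of $P$ that are
conjugate in $F$ are conjugate in $N_F(P)$. If $N_F(P)=C_F(P)$, then $F$ has a
\emph{normal $p$-complement}, that is, a normal subgroup of order $|F|/|P|$.

\item \emph{The Frattini argument} \cite[Theorem 1.3.7]{G}. If $L$ is normal in
a finite group $F$ and $R$ is a Sylow subgroup of $L$, then $F=L\,N_F(R)$.
\end{itemize}

\section{Rotations and their centralisers}\label{sec:rotations}

In this section $G$ is a finite group acting on $M\not\cong\Sph^3$. We fix a
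$G$-invariant Riemannian metric. Let $a$ be a circle which is the fixed-point
set of an element of $G$; it is a closed geodesic. We write $N_a$ for the
subgroup of $G$ that leaves $a$ invariant, and $T_a$ for the subgroup of $N_a$
that preserves the orientation of $a$. Thus $[N_a:T_a]\le2$.

\begin{Lemma}\label{lem:circle}
The group $T_a$ is abelian and is generated by two elements. Each element of
$N_a\setminus T_a$ conjugates every element of $T_a$ to its inverse.
\end{Lemma}

\begin{proof}
An isometry of $M$ is determined by its differential at one point, so $N_a$
acts faithfully on the normal bundle of $a$. On this bundle, let $\tau_s$ be
parallel transport through a distance $s$ along $a$, and let $\rho_\theta$ be
the rotation of all the fibres through an angle $\theta$. These maps commute.
An element of $T_a$ commutes with parallel transport and preserves the
orientation of the fibres, so it acts as some $\tau_s\rho_\theta$. An element
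of $N_a\setminus T_a$ reverses the orientations of both $a$ and the fibres, so
it conjugates $\tau_s\rho_\theta$ to $\tau_{-s}\rho_{-\theta}$. Finally, the
kernel and the image of the action of $T_a$ on $a$ are finite subgroups of
$SO(2)$, hence cyclic.
\end{proof}

\begin{Lemma}\label{lem:three}
Let $H\le G$ be hyperelliptic, with axis $a$.
\begin{enumerate}
\item Every element of $G$ that fixes $a$ pointwise belongs to $H$.
\item The group $T_a$ contains at most two hyperelliptic subgroups other than
$H$. If it contains two, their orders are coprime.
\end{enumerate}
\end{Lemma}

\begin{proof}
The group $T_a/H$ acts faithfully on $M/H\cong\Sph^3$, and by geometrisation we
may regard it as a subgroup of $SO(4)$. If one of its non-trivial elements
fixed the knot $a/H$ pointwise, this knot would be a great circle, and its
cyclic branched cover $M$ would be $\Sph^3$. This proves Part 1.

It follows that $T_a/H$ acts freely on $a$ and is cyclic. In suitable
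coordinates on $\Sph^3\subset\CC^2$, it is generated by a map
$(z,w)\mapsto(\alpha z,\beta w)$. Every point with non-trivial stabiliser lies
on one of the two coordinate circles. The pointwise stabilisers of these
circles are subgroups of a cyclic group with trivial intersection, so their
orders are coprime.

Let $H'\ne H$ be a hyperelliptic subgroup of $T_a$, with axis $a'$. By Part 1
we have $a'\neq a$, so $H\cap H'=1$. Hence $H'$ embeds in $T_a/H$ and acts
freely on $a$, and $a'$ is disjoint from $a$. As $H$ commutes with $H'$, it
leaves $a'$ invariant and acts freely on it. Thus $a'/H$ is a circle fixed
pointwise by the image of $H'$, and it must be one of the two coordinate
circles. This circle determines its preimage $a'$, which determines $H'$ by
Part 1. Part 2 follows.
\end{proof}

The next definition, a variant of the algebraically hyperelliptic collections
of \cite{BFMPZ}, records all that the count needs.

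\begin{definition}\label{def:admissible}
Let $\HH$ be a family of cyclic subgroups of a finite group $G$, closed under
conjugation, whose orders are not powers of two. We call $\HH$
\emph{admissible} if, for each $H\in\HH$, the centraliser $T=C_G(H)$ has the
following properties.
\begin{itemize}
\item[(A1)] $T$ is abelian, and $C_G(h)=T$ for each $h\in H$ of odd prime
order.
\item[(A2)] $[N_G(H):T]\le2$, and each element of $N_G(H)\setminus T$ inverts
every element of $T$.
\item[(A3)] Every member of $\HH$ contained in $T$ has centraliser $T$. There
are at most three such members, and if there are three, their orders are
pairwise coprime.
\end{itemize}
\end{definition}

\begin{Proposition}\label{prop:admissible}
The hyperelliptic subgroups of $G$ whose order is not a power of two form an
admissible family.
\end{Proposition}

\begin{proof}
Let $H$ be such a subgroup, with axis $a$. An element that normalises a
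non-trivial subgroup of $H$ lies in $N_a$. By Lemma~\ref{lem:circle}, it
follows that $N_G(H)=N_a$, and that $C_G(h)=C_G(H)=T_a$ for each $h\in H$ of
order greater than two. The same lemma now gives (A1) and (A2).

Let $H'$ be a member of the family contained in $T=T_a$. The abelian group
$C_G(H')$ contains $T$, so it centralises $H$ and equals $T$. By
Lemma~\ref{lem:three} there are at most three members in $T$. If there are
three, each of them can play the role of $H$ in that lemma, so their orders are
pairwise coprime.
\end{proof}

\section{Group theoretical results}\label{sec:algebra}

The aim of this section is the following statement about abstract finite
groups.

\begin{Theorem}\label{th:six}
An admissible family consists of at most six conjugacy classes.
\end{Theorem}

Fix an admissible family $\HH$ in a finite group $G$. Let $\pi$ be the set of
odd primes that divide the order of some member of $\HH$.

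\begin{Lemma}\label{lem:sylow}
Let $H\in\HH$, let $p$ be an odd prime dividing $|H|$, and let $P$ be the Sylow
$p$-subgroup of $T=C_G(H)$.
\begin{enumerate}
\item We have $C_G(P)=T$, the group $W=N_G(P)/T$ has order $1$, $2$ or $4$, and
$P$ is a Sylow $p$-subgroup of $G$.
\item If $|W|=4$, then the members of $\HH$ contained in $T$ are all conjugate,
and some element of $W$ inverts every element of $P$.
\item A subgroup of odd order that normalises a $p$-subgroup $R$ of $G$
centralises $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $P$ contains an element of $H$ of order $p$, (A1) gives $C_G(P)=T$. Hence
$N_G(P)$ normalises $T$ and permutes the members of $\HH$ contained in $T$. By
(A3), the orbit of $H$ has at most two elements, and if it has two, then $T$
contains no further member. The stabiliser of $H$ is $N_G(H)$, because
$N_G(H)$ normalises $T$ and therefore $P$. So $|W|$ is the size of this orbit
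multiplied by $[N_G(H):T]$. By (A2), $|W|$ divides $4$ and Part 2 holds. As $p$
is odd, $P$ is a Sylow $p$-subgroup of its own normaliser, hence of $G$.

For Part 3 we may assume that $R\le P$. Then $T\le C_G(R)$, and $P$ is a Sylow
subgroup of $C_G(R)$. By the Frattini argument,
$$N_G(R)=C_G(R)\,\bigl(N_G(R)\cap N_G(P)\bigr).$$
Thus $N_G(R)/C_G(R)$ is a quotient of a subgroup of $W$, and is a $2$-group.
\end{proof}

Each $x\in G$ is, in a unique way, the product of a $p$-element $x_p$ and an
element of order prime to $p$ that commutes with it. For $p\in\pi$ we set
$$X_p=\{x\in G \mid C_G(x_p)\text{ has a normal $p$-complement}\},
\qquad \mu_p=\frac{|X_p|}{|G|}.$$
The next two lemmas say that these sets are large and that they rarely meet.

\begin{Lemma}\label{lem:large}
In the notation of Lemma~\ref{lem:sylow},
$$\mu_p\ge\frac12\Bigl(1-\frac1p\Bigr)\ \text{ if }|W|\le2,
\qquad
\mu_p\ge\frac14\Bigl(1-\frac1p\Bigr)^2\ \text{ if }|W|=4.$$
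\end{Lemma}

\begin{proof}
The group $W$ acts faithfully on $P$. Call $u\in P$ \emph{regular} if its
stabiliser in $W$ is trivial. For such a $u$, the normaliser of $P$ in $C_G(u)$
is $T$, which centralises $P$. By Burnside's theorem, $C_G(u)$ has a normal
$p$-complement $L$. The elements of $G$ with $p$-part $u$ are exactly the
products $uy$ with $y\in L$. Hence the number of elements whose $p$-part is
conjugate to $u$ is
$$[G:C_G(u)]\cdot|L|=|G|/|P|,$$
and all of them lie in $X_p$. The regular elements fall into $W$-orbits of size
$|W|$, and by Burnside's other theorem, elements of different orbits are not
conjugate in $G$. Therefore $\mu_p\ge r/|W|$, where $r$ is the proportion of
regular elements in $P$.

A non-trivial element of $W$ fixes a proper subgroup of $P$, which has index at
least $p$. If $|W|\le2$, this gives $r\ge1-1/p$. If $|W|=4$, one non-trivial
element of $W$ inverts $P$ and so fixes only the identity. Let $A$ and $B$ be
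the subgroups fixed by the other two. Since $|A\cap B|\ge|A||B|/|P|$, we get
$$r=1-\frac{|A|+|B|-|A\cap B|}{|P|}
\ge\Bigl(1-\frac{|A|}{|P|}\Bigr)\Bigl(1-\frac{|B|}{|P|}\Bigr)
\ge\Bigl(1-\frac1p\Bigr)^2.\qedhere$$
\end{proof}

\begin{Lemma}\label{lem:disjoint}
Let $p,q\in\pi$ be distinct. If $X_p\cap X_q\ne\emptyset$, then $G$ has a Sylow
$p$-subgroup $P$ and a Sylow $q$-subgroup $Q$ with $C_G(P)=C_G(Q)$.
\end{Lemma}

\begin{proof}
Take $x\in X_p\cap X_q$, and put $u=x_p$ and $v=x_q$. The Sylow $p$- and
$q$-subgroups of $G$ are abelian by Lemma~\ref{lem:sylow}. Hence $C_G(u)$ has
index prime to $p$ in $G$, and $C_G(v)$ has index prime to $q$.

The element $v$ lies in the normal $p$-complement of $C_G(u)$. Let $R$ be a
Sylow $q$-subgroup of this complement containing $v$. By the Frattini argument,
the normaliser of $R$ in $C_G(u)$ has index prime to $p$, so it contains a
Sylow $p$-subgroup $P$ of $G$. By Lemma~\ref{lem:sylow}(3), applied to the
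prime $q$, the group $P$ centralises $R$. In particular $P\le C_G(v)$.

Now $P$ is a Sylow subgroup of the normal $q$-complement of $C_G(v)$. By the
Frattini argument again, $P$ is normalised by a Sylow $q$-subgroup $Q$ of $G$.
By Lemma~\ref{lem:sylow}(3), applied to $p$, the group $Q$ centralises $P$. The
group $C_G(P)$ is abelian and contains $Q$, so $C_G(P)\le C_G(Q)$. The reverse
inclusion holds by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:six}]
We may assume that $\HH$ is not empty. Let $T_1,\dots,T_m$ represent the
conjugacy classes of centralisers of members of $\HH$. Let $k_i$ be the number
of conjugacy classes in $\HH$ that have a representative in $T_i$. Every class
is counted by some $k_i$, and $k_i\le3$ by (A3).

By (A3) and Lemma~\ref{lem:sylow}(1), if an odd prime $p$ divides the order of
a member of $\HH$ contained in $T_i$, then $T_i$ is the centraliser of a Sylow
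$p$-subgroup of $G$. So each odd prime occurs in this way for at most one index
$i$. Call $i$ \emph{special} if the prime $3$ occurs for it. Let $p_i$ be the
largest prime that occurs for $i$, and let $W_i$ be the corresponding group
$W$. By Lemma~\ref{lem:disjoint}, the sets $X_{p_1},\dots,X_{p_m}$ are pairwise
disjoint, so that
$$\mu_{p_1}+\dots+\mu_{p_m}\le1.$$

If $|W_i|=4$, then $k_i=1$ by Lemma~\ref{lem:sylow}(2). If $k_i=3$, then at
least three odd primes occur for $i$, by (A3). In that case $p_i\ge7$, and
$p_i\ge11$ unless $i$ is special. In every case $p_i\ge5$ unless $i$ is
special. Lemma~\ref{lem:large} therefore gives the following lower bounds for
$\mu_{p_i}$.
$$
\begin{array}{l|c|c}
 & i\text{ not special} & i\text{ special}\\ \hline
|W_i|=4,\ k_i=1 & 4/25 & 1/9\\
|W_i|\le2,\ k_i\le2 & 2/5 & 1/3\\
|W_i|\le2,\ k_i=3 & 5/11 & 3/7
\end{array}
$$
In the first column $20\mu_{p_i}>3k_i$, and in the second
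$20\mu_{p_i}>3k_i-1$. Since at most one index is special, summing gives
$20>3(k_1+\dots+k_m)-1$. Hence $k_1+\dots+k_m\le6$.
\end{proof}

\begin{remark}
Theorem~\ref{th:six} is sharp. Let $\ell$ be a prime congruent to $1$ modulo
$3\cdot5\cdot7$ and to $-1$ modulo $11\cdot13\cdot17$. In $PSL_2(\ell)$, the
subgroups of these six prime orders have cyclic centralisers of order
$(\ell\mp1)/2$ and dihedral normalisers, and they form an admissible family. We
do not know whether six classes can occur for an action on a $3$-manifold.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

The bound six follows from Proposition~\ref{prop:admissible} and
Theorem~\ref{th:six}. To prove the bound nine, we may assume that $G$ contains
a hyperelliptic subgroup whose order is a power of two. Then $M$ is a
$\ZZ/2$-homology sphere. Let $S$ be a Sylow $2$-subgroup of $G$.

\begin{Lemma}\label{lem:four}
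The group $S$ can be generated by four elements.
\end{Lemma}

\begin{proof}
Let $A$ be a maximal abelian normal subgroup of $S$. As in any finite
$2$-group, $A$ is its own centraliser. If $A$ is cyclic, then $S/A$ embeds in
the automorphism group of $A$, which is abelian of rank at most two. In this
case three elements generate $S$.

Otherwise the elements of order at most two in $A$ form a normal subgroup of
$S$ of order at least four. It contains a subgroup $V\cong\ZZ/2\oplus\ZZ/2$
which is normal in $S$. By Smith theory, the fixed-point set of some involution
$t\in V$ is a circle $a$. The conjugacy class of $t$ in $S$ lies in
$V\setminus\{1\}$ and its size is a power of two, so $[S:C_S(t)]\le2$. Thus the
stabiliser of $a$ in $S$ has index at most two. By Lemma~\ref{lem:circle},
applied to $S$, this stabiliser is generated by three elements.
\end{proof}

The point stabilisers of $S$ are cyclic or dihedral subgroups of $SO(3)$. Hence
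the underlying space of the orbifold $M/S$ is a closed oriented $3$-manifold,
and each component of its singular set $\Gamma$ is a circle or a trivalent
graph. We count a circle component as one edge.

\begin{Lemma}\label{lem:nine}
The singular set $\Gamma$ has at most nine edges.
\end{Lemma}

\begin{proof}
Let $E$ be the complement in $M/S$ of an open regular neighbourhood of
$\Gamma$. The orbifold fundamental group $\Pi$ of $M/S$ is obtained from
$\pi_1(E)$ by killing even powers of the meridians of the edges. It also fits
in an exact sequence $1\to\pi_1(M)\to\Pi\to S\to1$, and
$\Hom(\pi_1(M),\ZZ/2)=0$. Therefore
$$H^1(E;\ZZ/2)\cong\Hom(\Pi,\ZZ/2)\cong\Hom(S,\ZZ/2),$$
and this space has dimension at most four by Lemma~\ref{lem:four}. By
Poincar\'e--Lefschetz duality, its dimension is at least
$\frac12\dim H^1(\partial E;\ZZ/2)$, which is the first Betti number
$b_1(\Gamma)$. So $b_1(\Gamma)\le4$.

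A connected trivalent graph with first Betti number $g$ has $3g-3$ edges. If
$\Gamma$ has a trivalent component, it therefore has at most
$3b_1(\Gamma)-3\le9$ edges. Otherwise it consists of at most four circles.
\end{proof}

Each conjugacy class of hyperelliptic $2$-subgroups of $G$ has a representative
$H\le S$. Choose a point on the axis of $H$ that does not project to a vertex
of $\Gamma$. Its stabiliser in $S$ is a cyclic group containing $H$, so it
fixes the axis pointwise and equals $H$ by Lemma~\ref{lem:three}(1). The
stabilisers of the points lying over an open edge of $\Gamma$ are all conjugate
in $S$. Distinct classes thus give distinct edges, and by Lemma~\ref{lem:nine}
there are at most nine classes. This completes the proof of
Theorem~\ref{th:main}.\qed

\section{Proof of Theorem~\ref{th:hyperbolic}}\label{sec:knots}

Let $M$ be a closed hyperbolic $3$-manifold, and let $G$ be its finite group of
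orientation-preserving isometries. Suppose that $M$ is a cyclic branched cover
of a knot $K$. By geometrisation, a diffeomorphism of $M$ conjugates the deck
group to a subgroup $H\le G$. We may take this diffeomorphism to preserve
orientation: if it does not, Mostow rigidity provides an orientation-reversing
isometry with which to compose it. Then $H$ is hyperelliptic, and if $a$ is its
axis, the oriented manifold $M/H$ with the knot $a/H$ is equivalent to
$(\Sph^3,K)$. Subgroups that are conjugate in $G$ give equivalent knots. By
Theorem~\ref{th:main}, there are at most fifteen possibilities for $K$.\qed

\end{document}
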